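\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Best $m$-term trigonometric approximation of functions with mixed smoothness in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of best $m$-term trigonometric approximation in $L_\infty(\T^d)$, $d\ge2$, for the Besov classes $S^r_{p,\theta}B$ with $1\le p\le\infty$, $0<\theta\le\infty$ and $r>\max\{1/p,1/2\}$, and for the Sobolev classes $S^r_pW$ with $1\le p<\infty$ and the same $r$. For the classical scales, the known bounds differed by a factor $\sqrt{\log m}$. This factor turns out to be superfluous if $p<2$ and necessary if $p\ge2$. In the stated range, this answers Outstanding Open Problem 1.7 in \cite{DTU}. The upper bounds build on the dyadic profiles of Edmunds and Netrusov \cite{EN}, which Mayer and Ullrich \cite{MU} used to remove logarithms from entropy estimates.
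\end{abstract}

\section{Introduction}

Best $m$-term approximation measures how well a function can be represented by a few freely chosen frequencies. For a continuous function $f$ on $\T^d$ and a normed or quasi-normed space $X$ of such functions, put
$$
\sigma_m(f):=\inf\Big\{\Big\|f-\sum_{k\in\Lambda}c_ke^{2\pi ik\cdot x}\Big\|_\infty:\ \Lambda\subset\Z^d,\ \sharp\Lambda\le m,\ c_k\in\mathbb C\Big\},\qquad \sigma_m(X):=\sup_{\|f\|_X\le1}\sigma_m(f).
$$
These quantities are basic in nonlinear approximation, see \cite[Chapt.~7]{DTU}. The uniform norm is of particular interest, since it controls the error of sampling recovery by $\ell_1$-minimization \cite{JUV}. For univariate and isotropic classes, the order of $\sigma_m$ was found by DeVore and Temlyakov \cite{DT}.

This paper deals with classes of dominating mixed smoothness. For the Sobolev classes with $1<p<\infty$ and $r>\max\{1/p,1/2\}$, it is known that
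\begin{equation}\label{gap}
m^{-r+\beta}(\log m)^{(d-1)(r-2\beta)}\lesssim\sigma_m(S^r_pW)\lesssim m^{-r+\beta}(\log m)^{(d-1)(r-2\beta)+1/2},
\end{equation}
where $\beta=(1/p-1/2)_+$, see \cite{Te15} and the earlier work \cite{Bel,Rom}. The same gap occurs for Nikol'skii and Besov classes. Finding the right order is Outstanding Open Problem 1.7 in \cite{DTU}, see also \cite{TU}. As far as we know, the gap had not been closed in any dimension $d\ge2$. We show that neither side of \eqref{gap} is always sharp:
\begin{equation}\label{main}
\sigma_m(S^r_pW)\simeq\begin{cases}m^{-r+1/p-1/2}(\log m)^{(d-1)(r+1-2/p)}&:1<p<2,\\ m^{-r}(\log m)^{(d-1)r+1/2}&:2\le p<\infty.\end{cases}
\end{equation}
This is a consequence of Theorem \ref{thm:main}, which covers the Besov scale with all fine indices $0<\theta\le\infty$.

The starting point is the way in which Mayer and Ullrich \cite{MU}, following Edmunds and Netrusov \cite{EN}, treat a mixed-norm ball. The norms of the blocks are rounded to a dyadic vector $w$ with $\sum_jw_j\lesssim1$. This replaces the ball by cuboids, and block $j$ receives the share $w_j$ of the available bits. We give block $j$ the share $w_j$ of the $m$ terms \emph{and of the torus}. For $p<2$, its approximation error can be confined, essentially, to a set of measure $w_j$, and these sets can be kept apart. The total error is then a maximum over the blocks rather than a sum, and the factor $\sqrt{\log m}$ does not arise.

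For $p\ge2$ we need a new lower bound. The corresponding problem for entropy and Kolmogorov numbers was recently solved by Bilyk, Neumayer and Ullrich \cite{BNU} through a probabilistic small ball inequality, see also \cite{MT}. The usual transfer from entropy to $\sigma_m$ loses a logarithmic factor, since one has to pay for naming the $m$ frequencies. We avoid this by showing that the coefficients of all bounded sparse polynomials on a hyperbolic layer can be covered at a constant cost per term, wherever the other frequencies lie. The hardest case is $d=2$.

\paragraph{Outline.} Section \ref{sec:prelim} collects tools for sparse approximation. Section \ref{sec:upper} treats the approximation of a cuboid. The covering estimates and the resulting lower bound are proved in Section \ref{sec:lower}. Section \ref{sec:spaces} contains the results for function spaces.

\paragraph{Notation.} We put $\T=\R/\Z$ and $e(y)=e^{2\pi iy}$, and $|y|$ is the distance of $y\in\T$ from $0$. For $j\in\N_0^d$ let $|j|=j_1+\dots+j_d$, and let $j+2=(j_1+2,\dots,j_d+2)$. Further, $s_\pm=\max\{\pm s,0\}$, and $\sharp$ denotes cardinality. The constants $c,C$ and those hidden in $\lesssim$ and $\simeq$ depend only on $d$ and on fixed parameters such as $p,\theta,r,\eps,B$. The integer $n$ is always assumed to be sufficiently large.

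\section{Sparse approximation and partial colorings}\label{sec:prelim}

Let $\mathcal T_j$ be the space of trigonometric polynomials with frequencies in $\Pi_j=\{k:|k_i|\le2^{j_i+1}\text{ for all }i\}$. Fix a smooth even function $0\le\chi\le1$ which equals $1$ on $[-2,2]$ and vanishes outside $(-4,4)$. Define $V_j$ by $\hat V_j(k)=\prod_i\chi(2^{-j_i}k_i)$, and let $Z_j=\prod_i(2^{-j_i-3}\Z/\Z)\subset\T^d$. For $g\in\mathcal T_j$ we have the classical relations
\begin{equation}\label{sampling}
g(x)=\frac1{\sharp Z_j}\sum_{z\in Z_j}g(z)V_j(x-z),\qquad \frac1{\sharp Z_j}\sum_{z\in Z_j}(1+2^{j_1}|x_1-z_1|)\,|V_j(x-z)|\lesssim1,
\end{equation}
and the Marcinkiewicz inequality $\sum_{z\in Z_j}|g(z)|^p\lesssim\sharp Z_j\,\|g\|_p^p$ for $1\le p<\infty$. Parseval's identity on $Z_j$ gives, for arbitrary numbers $d_z$,
\begin{equation}\label{parseval}
\sum_{k\in\Pi_{j+2}}\Big|\sum_{z\in Z_j}d_ze(-k\cdot z)\Big|^2\lesssim\sharp Z_j\sum_{z\in Z_j}|d_z|^2.
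\end{equation}

We use the following form of the partial coloring method of Spencer \cite{Sp}. It follows from the version in \cite{LM} by compactness.

\begin{theorem}[Lovett and Meka \cite{LM}]\label{thm:LM}
Let $v_1,\dots,v_K\in\R^S$ and $c_1,\dots,c_K\ge0$ with $\sum_l\exp(-c_l^2/16)\le S/16$. Then there is $x\in[-1,1]^S$ with $|\langle x,v_l\rangle|\le c_l\|v_l\|_2$ for all $l$, such that at least $S/2$ coordinates of $x$ equal $\pm1$.
\end{theorem}

The next lemma iterates this theorem by reweighting, as in \cite{RR}.

\begin{lemma}\label{lem:sparse}
Let $g_1,\dots,g_{T_0}$ be complex functions on a finite set $Z$, and let $v=\sum_\nu|g_\nu|^2$. Suppose that the functions $|g_\nu|^2$ span a space of dimension $D$. Let $T\ge64(D+1)$ and $\alpha\ge2$. Then there are weights $t_\nu\ge0$, at most $T$ of them nonzero, with
$$
\max_{z\in Z}\Big|\sum_\nu(t_\nu-1)g_\nu(z)\Big|\le C_\alpha\Big(\frac{T_0}T\Big)^{1/2}\Big(\frac1T\sum_{z\in Z}v(z)^{\alpha/2}\Big)^{1/\alpha}.
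$$
\end{lemma}

\begin{proof}
Start with $t_\nu=1$. We maintain the identities $\sum_\nu t_\nu=T_0$ and $\sum_\nu t_\nu|g_\nu|^2=v$. Suppose that $S>T$ weights are nonzero. Then $I=\{\nu:0<t_\nu\le2T_0/S\}$ has at least $S/2$ elements.

We apply Theorem \ref{thm:LM} in $\R^I$. With threshold $0$, we impose the $D+1$ linear conditions $\sum_Ix_\nu t_\nu=0$ and $\sum_Ix_\nu t_\nu|g_\nu|^2=0$. For each $z$ with $v(z)>0$, we add the real and imaginary parts of $(t_\nu g_\nu(z))_{\nu\in I}$. These vectors have norm at most $(2T_0v(z)/S)^{1/2}$, and we give them the threshold
$$
c_z=\lambda v(z)^{-1/2},\qquad\lambda=4\sqrt\alpha\Big(\frac{128}S\sum_{z\in Z}v(z)^{\alpha/2}\Big)^{1/\alpha}.
$$
Since $\exp(-c^2/16)\le(4\sqrt\alpha/c)^\alpha$, the sum in Theorem \ref{thm:LM} is at most $S/32\le\sharp I/16$. Passing to $-x$ if necessary, we have $x_\nu=-1$ for at least $S/8$ indices.

Replace $t_\nu$ by $t_\nu(1+x_\nu)$ for $\nu\in I$. Both identities persist, at most $7S/8$ weights remain nonzero, and $\sum_\nu t_\nu g_\nu$ changes by at most $2\lambda(T_0/S)^{1/2}$. We repeat this until $S\le T$ and sum a geometric series.
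\end{proof}

For $g\in\mathcal T_j$, we may take $g_k(z)=\hat g(k)e(k\cdot z)$ and $D\le1$. With \eqref{sampling} we obtain a weak form of an estimate from \cite{DT}: for every $\eps>0$,
\begin{equation}\label{block}
\sigma_m(g)\lesssim(2^{|j|}/m)^{1/2+\eps}\|g\|_2,\qquad1\le m\le2^{|j|}.
\end{equation}
The case $m<128$ is trivial. We also need the following known bound, see \cite{DT} and \cite[Thm.~2.6]{Te15}. If $g$ has frequencies in $[-R,R]^d$ with $R\ge2$, then
\begin{equation}\label{maurey}
\sigma_m(g)\lesssim\Big(\frac{\log R}m\Big)^{1/2}\sum_k|\hat g(k)|,\qquad m\ge1.
\end{equation}
This inequality is the source of the factor $\sqrt{\log m}$ in \eqref{gap}.

\section{Dyadic profiles and separation in space}\label{sec:upper}

\subsection{The grid of Edmunds and Netrusov}

\begin{lemma}[cf.\ Lemma 2.2 in \cite{EN} and Section 3.2 in \cite{MU}]\label{lem:grid}
Let $b$ be a power of two, and let $x_1,\dots,x_b\ge0$ with $\sum_jx_j\le1$. Then there are $w_j\in\{1/b,2/b,4/b,\dots,1\}$ with $w_j\ge x_j$ and $\sum_jw_j\le3$.
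\end{lemma}

\begin{proof}
The least admissible $w_j\ge x_j$ satisfies $w_j\le1/b+2x_j$.
\end{proof}

\subsection{Approximation of a cuboid}

The following proposition is the heart of the upper bound. It says that the errors of different blocks need not add up.

\begin{proposition}\label{prop:cuboid}
Let $1\le p<2$, $\eps>0$, $B\ge1$ and $J\subset\{j:n\le|j|\le Bn\}$. For $j\in J$, let $f_j\in\mathcal T_j$, let $w_j\in[n^{-B},1]$ be a power of two, and let $m_j=\delta_j2^{|j|}$ satisfy $2^{n/2}\le m_j\le2^{|j|}$. If $\sum_jw_j\le3$, then
$$
\sigma_{C\sum_jm_j}\Big(\sum_{j\in J}f_j\Big)\lesssim E:=\max_{j\in J}\ \delta_j^{-1/2-\eps}\,w_j^{-1/2}\,2^{|j|(1/p-1/2)}\|f_j\|_p.
$$
\end{proposition}

\begin{proof}
After splitting $J$ into $d$ parts and permuting the variables, we may assume that $j_1\ge n/d$ for all $j\in J$. Call a quantity \emph{moderate} if it is at most $n^C$. Moderate quantities are negligible in comparison with $2^{j_1}$ and $m_j$. Fix
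$$
\kappa=(2-p)/8,\qquad I=\lceil B\log_2(n)/(2\kappa)\rceil,\qquad\text{and an integer }\alpha\ge\max\{1/\eps,8/\kappa\}.
$$
The powers of two $M_{j,i}=2^i/w_j$, $0\le i\le I$, are moderate.

\emph{Step 1. Independent dilations.} Let $D=(\alpha+1)\max M_{j,i}$. We choose positive integers $q_j$, $j\in J$, which satisfy no nontrivial relation $\sum_jl_jq_j=0$ with integers $|l_j|\le D$, at most $\alpha+1$ of them nonzero. If they are chosen one at a time, each has to avoid at most $((2D+1)\sharp J)^{\alpha+1}$ values. So the $q_j$ can be taken moderate. For trigonometric polynomials $P_j$ of degree at most $D$ we then have
\begin{equation}\label{indep}
\int_\T\prod_{j\in J'}P_j(q_jy)\,dy=\prod_{j\in J'}\int_\T P_j(y)\,dy\qquad\text{if }\sharp J'\le\alpha+1.
\end{equation}

\emph{Step 2. A stopping time.} Fix $j$. By \eqref{sampling} and the Marcinkiewicz inequality,
$$
f_j=y_j(\sharp Z_j)^{-1/2}\sum_{z\in Z_j}c_zV_j(\cdot-z),\qquad\sum_z|c_z|^p=1,\qquad 0\le y_j\lesssim2^{|j|(1/p-1/2)}\|f_j\|_p.
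$$
Place the mass $|c_z|^2$ at the point $q_jz_1\in\T$. The total mass is at most $1$. The half-open dyadic arcs of length $1/M_{j,i}$ form \emph{generation} $i$. Put $\tau_i=2^{-(1+2\kappa)i}$. For $i=1,\dots,I$, select the arcs of generation $i$ which have mass greater than $\tau_i$ and do not lie in an arc selected before.

A selected arc of generation $i$ has mass at most $\tau_{i-1}\le4\tau_i$, since its parent was not selected. If $q_jz_1$ lies in no selected arc of a generation below $i$, then $|c_z|^2\le\tau_{i-1}$. All such $z$ together therefore have mass at most $\tau_{i-1}^{1-p/2}\le2^{-4\kappa(i-1)}$. It follows that generation $i$ contains at most $C2^i$ selected arcs, and that the mass outside all selected arcs is at most $2^{-4\kappa I}\le w_j^2$.

Let $Z_{j,i}$ be the set of those $z$ for which $q_jz_1$ lies in a selected arc of generation $i$. Let $f_{j,i}$ be the corresponding part of the sum representing $f_j$. By \eqref{parseval},
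\begin{equation}\label{rest1}
\Big\|f_j-\sum_{i=1}^If_{j,i}\Big\|_2\lesssim w_jy_j.
\end{equation}

\emph{Step 3. Atoms.} In this step and the next, $i$ is fixed, and we ignore those $j$ for which $Z_{j,i}$ is empty. Write $M=M_{j,i}$ and
$$
K_M(y)=\Big(\frac{\sin\pi My}{M\sin\pi y}\Big)^2,\qquad\Phi_M(y)=K_M(y)+K_M\Big(y+\frac1{2M}\Big)\simeq(1+M|y|)^{-2}.
$$
Both are trigonometric polynomials of degree less than $M$. Define $\phi_j(y)=\sum_\zeta\Phi_M(y-\zeta)$, where $\zeta$ runs through the centers of the selected arcs of generation $i$. Then
\begin{equation}\label{share}
0<\phi_j\lesssim1,\qquad\int_\T\phi_j\lesssim2^i/M=w_j.
\end{equation}
For $k\in\Pi_{j+1}$ put
$$
A_{j,k}(x)=y_j(\sharp Z_j)^{-1/2}\,\hat V_j(k)\sum_{z\in Z_{j,i}}c_z\,e(k\cdot(x-z))\,K_M(q_j(x_1-z_1))^2.
$$
The frequencies of $A_{j,k}$ are among the points $k+(lq_j,0,\dots,0)$ with $|l|<2M$. Hence $A_{j,k}\in\mathcal T_{j+2}$ has at most $4M$ terms, and $|A_{j,k}(x)|^2$ is a trigonometric polynomial of degree less than $4M$ in the single variable $q_jx_1$. By \eqref{parseval} and the bound on the mass of the selected arcs,
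\begin{equation}\label{variance}
\sum_k|A_{j,k}(x)|^2\lesssim y_j^2\sum_{z\in Z_{j,i}}|c_z|^2K_M(q_j(x_1-z_1))^4\lesssim y_j^2\,\tau_i\,\phi_j(q_jx_1)^4.
\end{equation}
The sum $\sum_kA_{j,k}$ arises from $f_{j,i}$ if $V_j(x)$ is replaced by $V_j(x)K_M(q_jx_1)^2$. The Fourier coefficients of $K_M^2$ are nonnegative with sum $1$. So this replacement changes each $\hat V_j(k)$ by at most $CMq_j2^{-j_1}$, and \eqref{parseval} gives
\begin{equation}\label{rest2}
\Big\|f_{j,i}-\sum_kA_{j,k}\Big\|_2\lesssim y_jMq_j2^{-j_1}\le w_jy_j/I.
\end{equation}

\emph{Step 4. Sharing the torus.} Put
$$
\omega(y)=1+\sum_j\phi_j(q_jy),\qquad h_j(y)=\phi_j(q_jy)/\omega(y).
$$
Then $\sum_jh_j\le1$, and each $h_j$ has a moderate Lipschitz constant. Expanding $\omega^\alpha$ and using \eqref{indep} and \eqref{share}, we find
\begin{equation}\label{moment}
\int_\T\phi_j(q_jy)\,\omega(y)^\alpha dy\lesssim w_j\Big(1+\sum_{j'}w_{j'}\Big)^\alpha\lesssim w_j.
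\end{equation}
For each $j$, we apply Lemma \ref{lem:sparse} on $Z_{j+2}$ to the functions $g_k(z)=A_{j,k}(z)/h_j(z_1)$, with
$$
T_0=\sharp\Pi_{j+1}\simeq2^{|j|},\qquad T=\frac{m_j2^{-\kappa i}}{4M}=\frac14\,\delta_jw_j2^{|j|}2^{-(1+\kappa)i}.
$$
The functions $|g_k|^2$ span a space of dimension at most $8M$, so the lemma applies. By \eqref{variance} and \eqref{share},
$$
v(z)^{\alpha/2}\lesssim(y_j^2\tau_i)^{\alpha/2}\phi_j(q_jz_1)\,\omega(z_1)^\alpha.
$$
The right-hand side is a trigonometric polynomial of moderate degree. Its mean over $Z_{j+2}$ is therefore its integral, which is bounded in \eqref{moment}. We obtain a combination $P_{j,i}$ of at most $T$ atoms such that $R_{j,i}=\sum_kA_{j,k}-P_{j,i}$ satisfies, for $z\in Z_{j+2}$,
$$
\frac{|R_{j,i}(z)|}{h_j(z_1)}\lesssim\Big(\frac{2^{(1+\kappa)i}}{\delta_jw_j}\Big)^{1/2}y_j\tau_i^{1/2}\Big(\frac{2^{(1+\kappa)i}}{\delta_j}\Big)^{1/\alpha}\lesssim2^{-\kappa i/4}E.
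$$
The polynomial $P_{j,i}$ has at most $m_j2^{-\kappa i}$ terms. Now \eqref{sampling}, with $j+2$ in place of $j$, and the Lipschitz bound for $h_j$ show that for every $x\in\T^d$,
$$
\sum_j|R_{j,i}(x)|\lesssim2^{-\kappa i/4}E\sum_j\big(h_j(x_1)+n^C2^{-j_1}\big)\lesssim2^{-\kappa i/4}E.
$$

\emph{Step 5. Conclusion.} Summing over $i$, we have approximated the sum of all atoms within $CE$, using at most $C\sum_jm_j$ terms. By \eqref{rest1} and \eqref{rest2}, what is left of $f_j$ is an element of $\mathcal T_{j+2}$ with $L_2$-norm at most $Cw_jy_j$. By \eqref{block}, it can be approximated by $m_j$ terms with error at most $Cw_jE$. These errors add up to at most $CE$.
\end{proof}

\section{Covering the coefficients of bounded sparse polynomials}\label{sec:lower}

In this section we work with real cosine polynomials $u=\sum_ku_k\cos(2\pi k\cdot x)$. Here $k$ runs through a set which contains one element of each pair $\pm k$, and all $k$ with $k_1>0$. Let $\Omega_j=\{k:2^{j_i}\le k_i<2^{j_i+1}\text{ for all }i\}$. Let $\Omega$ be the union of the $\Omega_j$ with $|j|=n$, where for $d=2$ we only admit $j_1>n/2$. Put
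$$
N=\sharp\Omega\simeq2^nn^{d-1},\qquad A=\sqrt{nN}.
$$

\subsection{A covering lemma}

A set $\mathcal V\subset\R^D$ \emph{$\lambda$-shatters} a set $\Lambda$ of coordinates if there are numbers $h_k$ with the following property. For every $\xi\in\{\pm1\}^\Lambda$ there is a \emph{witness} $u^\xi\in\mathcal V$ with $\xi_k(u^\xi_k-h_k)\ge\lambda/2$ for all $k\in\Lambda$. All cubes below are parallel to the axes. The following lemma is a special case of a theorem of Rudelson and Vershynin \cite{RV}. We give the short halving argument of \cite{AHHM}.

\begin{lemma}\label{lem:cover}
Let $\mathcal V\subset\R^D$ lie in a cube of side $3\lambda$, and suppose that it $\lambda$-shatters no set with more than $v>0$ elements. Then $\mathcal V$ can be split into at most $\exp(Cv\log^2(e+D/v))$ parts, each lying in a cube of side $2\lambda$.
\end{lemma}

\begin{proof}
We may assume $v\le D$. Let $h$ be the center of the cube. For $\mathcal W\subset\mathcal V$, let $s(\mathcal W)$ be the number of sets, including the empty one, which $\mathcal W$ shatters with these $h_k$. Put $\mathcal W_k^\pm=\{u\in\mathcal W:\pm(u_k-h_k)\ge\lambda/2\}$. A set shattered by $\mathcal W_k^+$ or $\mathcal W_k^-$ does not contain $k$. If both shatter it, then $\mathcal W$ shatters its union with $\{k\}$. Thus $s(\mathcal W_k^+)+s(\mathcal W_k^-)\le s(\mathcal W)$, and we can fix one of the two, called the minority, for which $s\le s(\mathcal W)/2$.

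Given $u\in\mathcal V$, start with $\mathcal W=\mathcal V$ and go through $k=1,\dots,D$. If $u$ belongs to the minority, record $k$ and replace $\mathcal W$ by the minority. At most $\log_2s(\mathcal V)\le v\log_2(eD/v)$ indices are recorded, and they determine the whole run. In each coordinate, the vectors with a given record either all lie in the same outer third of the range or all avoid the same outer third. Counting the possible records gives the claim.
\end{proof}

\subsection{Three and more variables}

\begin{proposition}\label{prop:d3}
Let $d\ge3$, and let $\mathcal U$ be the set of cosine polynomials $u$ with $\|u\|_\infty\le A$ and at most $2N$ terms. Then $\{(u_k)_{k\in\Omega}:u\in\mathcal U\}$ can be covered by $e^{CN}$ cubes of side $2$.
\end{proposition}

\begin{proof}
We show that every $\lambda$-shattered set $\Lambda\subset\Omega$ satisfies $\sharp\Lambda\lesssim N/\lambda$. Then we apply Lemma \ref{lem:cover} with $\lambda=(3/2)^t$, from a large $t$ down to $t=0$. This gives the claim, because $\sum_t\lambda^{-1}\log^2(e+\lambda)<\infty$.

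\emph{Step 1. A random product.} Let $\gamma^2=c_0n/N$, where $c_0$ is a small constant. For independent random signs $\xi_k$ consider
$$
\mu_\xi=\prod_{k\in\Lambda}\big(1+\gamma\xi_k\cos(2\pi k\cdot x)\big)=1+\gamma\sum_{k\in\Lambda}\xi_k\cos(2\pi k\cdot x)+\nu_\xi.
$$
We have $\mu_\xi\ge0$ and $\E\|\mu_\xi\|_1=1$. Integrate against the witness $u^\xi$ and take expectations. Since $\|\widehat{u^\xi}\|_{\ell_{4/3}}\le(4N)^{1/4}A$, we get
\begin{equation}\label{test}
\gamma\lambda\,\sharp\Lambda/4\le2A+(4N)^{1/4}A\ \E\|\hat\nu_\xi\|_{\ell_4}.
\end{equation}
It suffices to prove $\E\|\hat\nu_\xi\|_{\ell_4}^4\lesssim1/N$, since then $\sharp\Lambda\lesssim A/(\gamma\lambda)\simeq N/\lambda$.

For $S\subset\Lambda$, let $p_S(l)\in[0,1]$ be the $l$-th Fourier coefficient of $\prod_{k\in S}\cos(2\pi k\cdot x)$. Let $\mathcal F_M=MK_M$ be the Fej\'er kernel, and put $K(x)=\sum_{|j|=n}\prod_i2\mathcal F_{2^{j_i+2}}(x_i)$. Then $K\ge0$, $\hat K\ge0$, and $\hat K\ge1$ on $\pm\Omega$. Bonami's inequality \cite{Bon} yields
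$$
\big(\E\,\hat\nu_\xi(l)^4\big)^{1/2}\le\sum_{\sharp S\ge2}(3\gamma^2)^{\sharp S}p_S(l)^2\le\sum_{\sharp S\ge2}(3\gamma^2)^{\sharp S}p_S(l)\le\hat H(l),
$$
where $H=e^{3\gamma^2K}-1-3\gamma^2K$. Consequently,
\begin{equation}\label{H}
\E\|\hat\nu_\xi\|_{\ell_4}^4\le\|H\|_2^2\lesssim\gamma^8\int_{\T^d}K^4e^{6\gamma^2K}.
\end{equation}

\emph{Step 2. The kernel.} Let $2^{-\ell_i-1}<|x_i|\le2^{-\ell_i}$ and $s=|\ell|-n$. The $j$-th summand of $K(x)$ is at most $C2^n4^{-h}$, where $h=\sum_i(j_i-\ell_i)_+\ge s_-$. Since $\sum_i|j_i-\ell_i|=2h+s$, each value of $h$ occurs for at most $C(1+h+|s|)^{d-1}$ indices $j$. Therefore
$$
K(x)\lesssim2^n(1+|s|)^{d-1}4^{-s_-}.
$$
Together with $K\lesssim N$, this gives
$$
\gamma^2K(x)\lesssim c_0n\min\big\{1,((1+s_+)/n)^{d-1}\big\}\le c_0(1+s_+).
$$
So $e^{6\gamma^2K}\le2^{(1+s_+)/2}$ if $c_0$ is small. The points $x$ with a given $s$ have measure at most $C(n+s_+)^{d-1}2^{-n-s}$. Summing over $s\in\Z$, we bound the integral in \eqref{H} by $C2^{3n}n^{d-1}$. Hence
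$$
\E\|\hat\nu_\xi\|_{\ell_4}^4\lesssim n^4N^{-4}2^{3n}n^{d-1}\simeq n^{6-2d}/N\le1/N.\qedhere
$$
\end{proof}

\subsection{Two variables}

For $d=2$ the last estimate fails, and the frequencies outside $\Omega$ have to be covered as well. We use cuboids whose sides grow with the distance from $\Omega$, so that the costs of the different layers are summable. The test functions are random versions of the Riesz products of Temlyakov \cite{Te95}. In this subsection $j$ is an integer, and $S_j=\{k\in\Z^2:2^j\le k_1<2^{j+1}\}$ is called a strip.

\begin{proposition}\label{prop:d2}
Let $d=2$, and let $J$ be a set of integers in $(n/2,n]$. Let $\mathcal U$ be the set of cosine polynomials $u$ with $\|u\|_\infty\le A$ which have at most $2^{n+1}$ terms in each strip $S_j$, $j\in J$. Then the coefficient vectors of the $u\in\mathcal U$ on $\Omega\cap\bigcup_{j\in J}S_j$ can be covered by $e^{CN}$ cubes of side $2$.
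\end{proposition}

\begin{proof}
Note that $A\le n2^{n/2}$ and $N\simeq n2^n$. The \emph{level} $s(k)$ of $k\in S_j$, $j\in J$, is the least integer $s\ge0$ with $|k_2|<2^{n-j+s+1}$. At most $C2^sN$ frequencies have level $s$, and those in $\Omega$ have level $0$. A subset of $\mathcal U$ is called \emph{$\rho$-small} if any two of its elements satisfy $|u_k-u_k'|\le3\rho2^{s(k)/8}$ for all $k\in\bigcup_{j\in J}S_j$.

\emph{Step 1. Reduction.} We prove the following claim in Steps 2 to 4. If $\rho\ge1$, $\lambda=\rho2^{s/8}$, and a $\rho$-small set $\lambda$-shatters a set $\Lambda$ of frequencies of level $s$, then
\begin{equation}\label{claim}
\sharp\Lambda\lesssim N\lambda^{-1/2}.
\end{equation}
Assume this for the moment. Since $2^s\le\lambda^8$, Lemma \ref{lem:cover} applied to level $s$ produces at most $\exp(CN\lambda^{-1/4})$ parts, and only one if $s$ is large. Taking the common refinement over all $s$, we split a $\rho$-small set into at most $\exp(CN\rho^{-1/4})$ sets which are $(2\rho/3)$-small. The whole of $\mathcal U$ is $\rho$-small for large $\rho$. Applying this for $\rho=(3/2)^t$, down to $t=0$, proves the proposition.

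\emph{Step 2. A Riesz product.} Subtract a fixed element of the $\rho$-small set from all witnesses. Then $\|u^\xi\|_\infty\le2A$, each $u^\xi$ has at most $2^{n+2}$ terms in each $S_j$, $j\in J$, and on these strips
\begin{equation}\label{coeff}
|u^\xi_k|\le3\lambda2^{(s(k)-s)/8}.
\end{equation}
The witnesses for $\xi$ and $-\xi$ differ by at least $\lambda$ at every $k\in\Lambda$. Hence $\sharp(\Lambda\cap S_j)\le2^{n+2}$, and $\lambda^2\sharp\Lambda\le8A^2$ by Parseval's identity. The latter gives \eqref{claim} if $\lambda\ge n$. So let $\lambda<n$, and put $L=\lceil112\log_2\lambda\rceil+20$, which is less than $n/2$.

Discard all $k\in\Lambda\cap S_j$ for which $k_1$ is within $2^{j-L+5}$ of $2^j$ or $2^{j+1}$. This removes at most $C2^{s-L}N\lesssim N/\lambda$ elements. Choose a residue class $J'\subset J$ modulo $L$ whose strips contain at least the fraction $1/L$ of the remaining elements. Denote the set of remaining elements in $S_j$ by $\Lambda_j$. Let
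$$
R_j=\big\{k:\ 2^j+2^{j-L+4}\le|k_1|\le2^{j+1}-2^{j-L+4},\ |k_2|\le2^{n-j+s+2}\big\}.
$$
A modulated product of two de la Vall\'ee Poussin kernels provides a real even polynomial $W_j$ with frequencies in $R_j$, with $0\le\hat W_j\le1$ and $\hat W_j=1$ on $\Lambda_j$, and with $1\le\|W_j\|_1\lesssim L$. Take independent standard Gaussian variables $g_k$, put $\gamma=\lambda^{-1/3}2^{-n/2}$, and define for $j\in J'$
$$
G_j=\gamma\sum_{k\in\Lambda_j}g_k\cos(2\pi k\cdot x),\qquad\psi_j=\frac{W_j*\sin G_j}{\|W_j\|_1}.
$$
Then $|\psi_j|\le1$, and
$$
\mu:=\prod_{j\in J'}(1+\psi_j)=1+\sum_j\psi_j+\sum_{i<j}\nu_{ij},\qquad\nu_{ij}=\psi_i\psi_jP_{ij},\quad P_{ij}=\prod_{i<l<j}(1+\psi_l),
$$
where all indices belong to $J'$. The factors with indices below $j$ shift $k_1$ by at most $2^{j-L+2}$. So the frequencies of $\nu_{ij}$ lie in $\pm S_j$ and satisfy $|k_2|\le2^{n-i+s+3}$. In particular, $\mu\ge0$ has integral $1$.

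Let $u=u^\xi$, where $\xi_k=\operatorname{sgn}g_k$ on the sets $\Lambda_j$, $j\in J'$, and $\xi_k=1$ elsewhere. Then
\begin{equation}\label{pair}
\sum_j\E\int u\psi_j\le4A+\sum_{i<j}\E\Big|\int u\nu_{ij}\Big|.
\end{equation}

\emph{Step 3. The products.} As a function of $(g_k)_{k\in\Lambda_j}$ with values in $L_2$, the polynomial $\psi_j$ is odd and $\gamma$-Lipschitz. For fixed $h\in L_2$, Gaussian concentration therefore gives
\begin{equation}\label{conc}
\Big(\E\Big|\int\psi_jh\Big|^4\Big)^{1/2}\lesssim\gamma^2\sum_{k\in R_j}|\hat h(k)|^2.
\end{equation}
Let $\ell=j-i\ge L$. The functions $\psi_i$, $\psi_j$ and $P_{ij}$ are independent, and $|P_{ij}|\le2^{\ell/L}$. Condition on $P_{ij}$, and apply \eqref{conc} first to $\psi_j$ and then, after Minkowski's inequality, to $\psi_i$. For every $l\in\Z^2$ we obtain
$$
\big(\E\big[|\hat\nu_{ij}(l)|^4\,\big|\,P_{ij}\big]\big)^{1/2}\lesssim\gamma^4\sum_{k\in R_j}\sum_{k'\in R_i}|\hat P_{ij}(l-k-k')|^2\lesssim\gamma^42^{n+s-\ell}2^{2\ell/L}.
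$$
In the last step we used that a pair $(k,k')$ with prescribed sum is determined by $k_1'$ and $k_2$, which leaves at most $C2^i2^{n-j+s}$ possibilities. The frequencies of $\nu_{ij}$ lie in a fixed set of at most $C2^{n+s+\ell}$ points. Since $\gamma^2\le2^{-n}$, it follows that
$$
\E\|\hat\nu_{ij}\|_{\ell_4}\lesssim2^{-n/4}2^{3s/4}2^{-\ell/4+\ell/L}.
$$
These frequencies have level at most $s+\ell+3$. By \eqref{coeff} and sparsity, the restriction of $\hat u$ to them has $\ell_{4/3}$-norm at most $C\lambda2^{\ell/8}2^{3n/4}$. H\"older's inequality and $2^{3s/4}\le\lambda^6$ yield
$$
\E\Big|\int u\nu_{ij}\Big|\lesssim2^{n/2}\lambda^72^{-\ell/16}.
$$
By the choice of $L$, the right-hand side of \eqref{pair} is at most $Cn2^{n/2}$.

\emph{Step 4. The linear terms.} We have
$$
\|W_j\|_1\int u\psi_j=\int uG_j+\int(W_j*u)(\sin G_j-G_j).
$$
By the definition of a witness, $\E\int uG_j\gtrsim\gamma\lambda\,\sharp\Lambda_j$. By \eqref{coeff} and sparsity, $\|W_j*u\|_2\lesssim\lambda2^{n/2}$. Moreover,
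$$
\E\|\sin G_j-G_j\|_2\le\Big(\E\int G_j^6\Big)^{1/2}\lesssim(\gamma^22^n)^{3/2}=1/\lambda.
$$
Thus $\E\int u\psi_j\ge c\gamma\lambda\,\sharp\Lambda_j/L-C2^{n/2}$. Inserting this into \eqref{pair} gives $\sum_{j\in J'}\sharp\Lambda_j\lesssim LN\lambda^{-2/3}$. Hence $\sharp\Lambda\lesssim L^2N\lambda^{-2/3}+N/\lambda$, which implies \eqref{claim}.
\end{proof}

\subsection{Polynomials without good sparse approximants}

\begin{theorem}\label{thm:hard}
Let $d\ge2$. There is a polynomial $F=\sum_{k\in\Omega}a_k\cos(2\pi k\cdot x)$ whose part on each block $\Omega_j$ has uniform norm at most $C2^{n/2}$, and which satisfies $\sigma_{N/4}(F)\gtrsim\sqrt{nN}$.
\end{theorem}

\begin{proof}
Let $\mathcal A\subset\R^\Omega$ be the set of all $a$ for which the blocks of the corresponding polynomial $F_a$ obey the stated bound. By \eqref{sampling}, it suffices to bound each block at the $2^{n+3d}$ points of $Z_j$. For standard Gaussian coefficients, the value at such a point has variance at most $2^n$. By \v Sid\'ak's inequality \cite{Si}, the Gaussian measure of $\mathcal A$ is at least $e^{-N}$ if $C$ is large.

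Suppose that $\sigma_{N/4}(F_a)<\delta A$ for all $a\in\mathcal A$, where $0<\delta\le1/2$. Replacing an approximant by the real part of its even part, we find a cosine polynomial $t_a$ with at most $N/4$ terms such that $u^a=(F_a-t_a)/\delta$ satisfies $\|u^a\|_\infty\le A$.

If $d\ge3$, then $u^a$ belongs to the set $\mathcal U$ of Proposition \ref{prop:d3}. If $d=2$, let $J$ consist of those $j\in(n/2,n]$ for which $t_a$ has at most $2^n$ terms in $S_j$. These strips contain at least three quarters of $\Omega$, and $u^a$ belongs to the set $\mathcal U$ of Proposition \ref{prop:d2}.

In both cases, at least $N/2$ of the covered coordinates $k$ are not frequencies of $t_a$, and for them $a_k=\delta u^a_k$. There are at most $4^N$ choices for $J$ and for this set of coordinates. So $\mathcal A$ is covered by $4^Ne^{CN}$ sets, each of which confines $N/2$ or more coordinates to intervals of length $2\delta$. Comparing Gaussian measures gives $e^{-N}\le4^Ne^{CN}(2\delta)^{N/2}$. This is false for small $\delta$.
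\end{proof}

\section{Sharp rates for multivariate function spaces}\label{sec:spaces}

\subsection{Function spaces of dominating mixed smoothness}

Let $f=\sum_{j\in\N_0^d}f_j$, $f_j\in\mathcal T_j$, be the decomposition of $f$ by a smooth tensorized dyadic partition of unity on the Fourier side. The Besov space $S^r_{p,\theta}B$ and, for $1<p<\infty$, the Sobolev space $S^r_pW$ are given by
$$
\|f\|_{S^r_{p,\theta}B}=\Big(\sum_j2^{r|j|\theta}\|f_j\|_p^\theta\Big)^{1/\theta},\qquad\|f\|_{S^r_pW}=\Big\|\Big(\sum_j2^{2r|j|}|f_j|^2\Big)^{1/2}\Big\|_p.
$$
For $\theta=\infty$ one takes the supremum and obtains the Nikol'skii space $S^r_pH$. We will use the embeddings
\begin{equation}\label{emb}
\begin{aligned}
&S^r_{p,2}B\hookrightarrow S^r_pW\hookrightarrow S^r_{2,2}B&&\text{for }2\le p<\infty,\\
&S^r_{p,p}B\hookrightarrow S^r_pW\hookrightarrow S^{r-1/p+1/q}_{q,p}B&&\text{for }1<p<q<2,
\end{aligned}
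\end{equation}
see \cite[Chapt.~3]{DTU} and \cite{HV}. From now on, $d\ge2$, $1\le p\le\infty$, $0<\theta\le\infty$ and $r>\max\{1/p,1/2\}$. We put
$$
\bar r=r-\Big(\frac1p-\frac12\Big)_+>\frac12,\qquad a=\bar r+\frac12-\frac1\theta,
$$
and
\begin{equation}\label{eta}
\eta=\begin{cases}(d-1)a_+&:1\le p<2,\\ \max\{0,\ a+1/2,\ (d-1)a+1/2\}&:2\le p\le\infty.\end{cases}
\end{equation}

\subsection{Best $m$-term approximation}

\begin{proposition}\label{prop:up}
For $m\ge2$ we have $\sigma_m(S^r_{p,\theta}B)\lesssim m^{-\bar r}(\log m)^\eta$.
\end{proposition}

\begin{proof}
By monotonicity, it suffices to prove $\sigma_{Cm}(f)\lesssim m^{-\bar r}n^\eta$ for $m=2^nn^{d-1}$ and $f$ in the unit ball. Put $\bar p=\min\{p,2\}$, $\eps=(\bar r-1/2)/2$ and $\eps'=\eps/(1+|a|)$.

\emph{Step 1. The profile.} We keep the blocks with $|j|\le n$, which costs at most $Cm$ terms. Nikol'skii's inequality gives $\|f_j\|_\infty\lesssim2^{-|j|(\bar r-1/2)}$. So the blocks with $|j|>Bn$ contribute at most $Cm^{-\bar r}$ if $B>d$ is large enough.

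For $n<|j|\le Bn$, let $x_j=(2^{r|j|}\|f_j\|_p)^\theta$, or $x_j=0$ if $\theta=\infty$. Lemma \ref{lem:grid}, with $b\simeq n^d$, provides powers of two $w_j\in[n^{-B},1]$ with
$$
\sum_jw_j\le3,\qquad w_j\gtrsim x_j+n^{1-d}2^{-\eps'(|j|-n)}.
$$
Thus $f$ lies in the cuboid $\|f_j\|_p\lesssim2^{-r|j|}w_j^{1/\theta}$. Block $j$ receives $m_j=mw_j=\delta_j2^{|j|}$ terms. If $\delta_j\ge1$, we keep it entirely, at a cost of at most $Cm_j$ terms. For the set $J$ of the remaining indices we have
\begin{equation}\label{size}
2^{|j|(1/\bar p-1/2)}\|f_j\|_{\bar p}\lesssim m^{-\bar r}\delta_j^{\bar r}w_j^{1/2-a},\qquad\delta_j^\eps w_j^{-a}\lesssim n^{(d-1)a_+}.
\end{equation}
The second inequality is clear if $a\le0$ or $w_j\ge n^{1-d}$. Otherwise $\delta_j\le2^{n-|j|}$, and it follows from the lower bound for $w_j$.

\emph{Step 2. The case $p<2$.} Proposition \ref{prop:cuboid} and \eqref{size} give
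$$
\sigma_{Cm}\Big(\sum_{j\in J}f_j\Big)\lesssim m^{-\bar r}\max_{j\in J}\delta_j^\eps w_j^{-a}\lesssim m^{-\bar r}n^{(d-1)a_+}.
$$

\emph{Step 3. The case $p\ge2$.} The blocks with $w_j>1/n$ are approximated one by one. By \eqref{block} and \eqref{size}, their total error is at most
$$
Cm^{-r}\sum_{w_j>1/n}w_j\cdot w_j^{-1/2-a}\lesssim m^{-r}n^{(a+1/2)_+}.
$$
For the other blocks we use $\sum_k|\hat f_j(k)|\lesssim2^{|j|/2}\|f_j\|_2\lesssim m^{1/2-r}w_j\cdot\delta_j^\eps w_j^{-a}$. By \eqref{maurey}, their sum has an $m$-term approximant with error at most
$$
Cm^{-r}n^{1/2}\max_{j\in J,\ w_j\le1/n}\delta_j^\eps w_j^{-a}.
$$
The maximum is at most $n^a$ if $a\le0$, and at most $Cn^{(d-1)a}$ if $a>0$.
\end{proof}

\begin{proposition}\label{prop:low}
For $m\ge2$ we have $\sigma_m(S^r_{p,\theta}B)\gtrsim m^{-\bar r}(\log m)^\eta$.
\end{proposition}

\begin{proof}
\emph{Step 1. The case $p<2$.} Here the classical $L_2$ examples suffice. Take $b$ indices with $|j|=n$ and all $j_i\ge4$. For each of them, shift the frequencies of $V_{j-4}$ to the center of $\Omega_j$, and let $F$ be the sum of these polynomials. Then $\|F\|_{S^r_{p,\theta}B}\lesssim2^{n(r+1-1/p)}b^{1/\theta}$, and at least $2cb2^n$ Fourier coefficients of $F$ equal $1$. For $m=cb2^n$, Parseval's identity gives $\sigma_m(F)\gtrsim(b2^n)^{1/2}$. Hence $\sigma_m(S^r_{p,\theta}B)\gtrsim m^{-\bar r}b^a$. We take $b=1$ or $b\simeq n^{d-1}$.

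\emph{Step 2. The case $p\ge2$.} The polynomial of Theorem \ref{thm:hard} has norm at most $C2^{n(r+1/2)}n^{(d-1)/\theta}$ in $S^r_{p,\theta}B$. With $m=N/4$, this gives the lower bound with exponent $(d-1)a+1/2$.

If a function depends on $x_1,x_2$ only, we may integrate out the other variables in any approximant. This increases neither the error nor the number of terms. So the bound for $d=2$, with exponent $a+1/2$, holds in every dimension. Finally, a Rudin--Shapiro polynomial in $x_1$ with frequencies in $[2^n,2^{n+1})$ gives the exponent $0$ by Parseval's identity.

In all cases, monotonicity extends the bound to every $m$.
\end{proof}

Combining the two propositions, we arrive at our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $1\le p\le\infty$, $0<\theta\le\infty$ and $r>\max\{1/p,1/2\}$, and let $\eta$ be given by \eqref{eta}. Then
$$
\sigma_m(S^r_{p,\theta}B)\simeq m^{-r+(1/p-1/2)_+}(\log m)^\eta,\qquad m\ge2.
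$$
\end{theorem}

\begin{corollary}
Let $d\ge2$ and $r>\max\{1/p,1/2\}$. Then \eqref{main} holds, and
$$
\sigma_m(S^r_pH)\simeq\begin{cases}m^{-r+1/p-1/2}(\log m)^{(d-1)(r+1-1/p)}&:1\le p<2,\\ m^{-r}(\log m)^{(d-1)(r+1/2)+1/2}&:2\le p\le\infty.\end{cases}
$$
\end{corollary}

\begin{proof}
The statement on $S^r_pH$ is the case $\theta=\infty$. In each line of \eqref{emb}, the two Besov spaces have the same $\bar r$ and the same $\eta$. This gives \eqref{main}.
\end{proof}

\begin{remark}
The Sobolev class with $p=1$ consists of the functions $F_r*\varphi$ with $\|\varphi\|_1\le1$, where $F_r$ is the Bernoulli kernel, $|\hat F_r(k)|=\prod_i\max\{1,|k_i|\}^{-r}$. This class is bounded in $S^r_{1,\infty}B$. For $\varphi=cV_{(n,\dots,n)}$, all coefficients on $\Omega$ have modulus at least $c'2^{-rn}$. So the corollary and Parseval's identity give
$$
\sigma_m(S^r_1W)\simeq m^{-r+1/2}(\log m)^{(d-1)r},\qquad r>1.
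$$
\end{remark}

\begin{remark}
Let us compare Theorem \ref{thm:main} with earlier work. For $\theta\ge1$ we have $a>0$, and the best exponents of the logarithm known to us were $(d-1)a$ from below and $(d-1)a+1/2$ from above, see \cite{Te15} and \cite[Chapt.~7]{DTU}. The new parts are thus the upper bound for $p<2$ and the lower bound for $p\ge2$. Step 1 in the proof of Proposition \ref{prop:d3} is a probabilistic small ball estimate of the kind introduced in \cite{BNU}, here in a form that tolerates arbitrary sparse perturbations. We do not use the results of that paper.

For small $\theta$, the rate no longer depends on $d$, in analogy with the entropy estimates in \cite{MU}. The logarithm disappears exactly if $a\le0$ in the case $p<2$, and exactly if $a\le-1/2$ in the case $p\ge2$. In between, for $p\ge2$ and $-1/2<a\le0$, every dimension has the rate of $d=2$.

Two cases of the problem are not treated here. One is the Sobolev class with $p=\infty$. The other is the range $1/p<r\le1/2$, for which upper bounds can be found in \cite{TU}.
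\end{remark}

\begin{thebibliography}{99}
\bibitem{AHHM} N.~Alon, S.~Hanneke, R.~Holzman, and S.~Moran. A theory of PAC learnability of partial concept classes. In \emph{Proc. 62nd IEEE FOCS}, 2021.
\bibitem{Bel} E.~S. Belinskii. Decomposition theorems and approximation by a ``floating'' system of exponentials. \emph{Trans. Amer. Math. Soc.}, 350:43--53, 1998.
\bibitem{BNU} D.~Bilyk, S.~Neumayer, and T.~Ullrich. The small ball problem for the Brownian sheet: sharp bounds via entropy numbers in $L_\infty$. arXiv:2611.09495, 2026.
\bibitem{Bon} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier}, 20(2):335--402, 1970.
\bibitem{DT} R.~A. DeVore and V.~N. Temlyakov. Nonlinear approximation by trigonometric sums. \emph{J. Fourier Anal. Appl.}, 2:29--48, 1995.
\bibitem{DTU} D.~D\~ung, V.~N. Temlyakov, and T.~Ullrich. \emph{Hyperbolic Cross Approximation}. Birkh\"auser/Springer, 2018.
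\bibitem{EN} D.~E. Edmunds and Y.~Netrusov. Sch\"utt's theorem for vector-valued sequence spaces. \emph{J. Approx. Theory}, 178:13--21, 2014.
\bibitem{HV} M.~Hansen and J.~Vyb\'iral. The Jawerth--Franke embedding of spaces with dominating mixed smoothness. \emph{Georgian Math. J.}, 16:667--682, 2009.
\bibitem{JUV} T.~Jahn, T.~Ullrich, and F.~Voigtlaender. Sampling numbers of smoothness classes via $\ell^1$-minimization. \emph{J. Complexity}, 79:101786, 2023.
\bibitem{LM} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44:1573--1582, 2015.
\bibitem{MT} Yu.~Malykhin and V.~Temlyakov. A remark on the entropy numbers of mixed smoothness classes. arXiv:2611.19907, 2026.
\bibitem{MU} S.~Mayer and T.~Ullrich. Entropy numbers of finite dimensional mixed-norm balls and function space embeddings with small mixed smoothness. arXiv:1904.04619, 2019.
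\bibitem{RR} V.~Reis and T.~Rothvoss. Linear size sparsifier and the geometry of the operator norm ball. In \emph{Proc. 31st ACM-SIAM SODA}, 2020.
\bibitem{Rom} A.~S. Romanyuk. Best trigonometric approximations for some classes of periodic functions of several variables in the uniform metric. \emph{Math. Notes}, 82:216--228, 2007.
\bibitem{RV} M.~Rudelson and R.~Vershynin. Combinatorics of random processes and sections of convex bodies. \emph{Ann. of Math.}, 164:603--648, 2006.
\bibitem{Si} Z.~\v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 62:626--633, 1967.
\bibitem{Sp} J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.}, 289:679--706, 1985.
\bibitem{Te95} V.~N. Temlyakov. An inequality for trigonometric polynomials and its application for estimating the entropy numbers. \emph{J. Complexity}, 11:293--307, 1995.
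\bibitem{Te15} V.~N. Temlyakov. Constructive sparse trigonometric approximation and other problems for functions with mixed smoothness. \emph{Sb. Math.}, 206:1628--1656, 2015.
\bibitem{TU} V.~N. Temlyakov and T.~Ullrich. Approximation of functions with small mixed smoothness in the uniform norm. \emph{J. Approx. Theory}, 277:105718, 2022.
\end{thebibliography}
\end{document}
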